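\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[hmargin=2.5cm, vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\title{Partition wreath products and characters of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ii}{id}
\DeclareMathOperator{\Mor}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rl}{rl}

\newcommand{\bo}{\boldsymbol}
\newcommand{\h}{\widehat}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\G}{\mathbb{G}}
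\newcommand{\MM}{\mathfrak{M}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of A. Freslon and A. Skalski that the partition wreath product of a finite abelian group by an easy quantum group is a partition quantum group. For each partition, the two families of operators to be compared come from two bases of the functions on one finite abelian group: its point masses and its characters. No composition formula for averaged operators is needed and the isomorphism is explicit. The same point of view describes the intertwiner spaces for non-abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

By the Tannaka-Krein theorem of S.L.\,Woronowicz \cite{Wor}, a compact matrix quantum group can be specified by listing the intertwiners between tensor powers of one representation. T.\,Banica and R.\,Speicher \cite{BS} showed that a category of partitions $\CC$ and an integer $N$ provide such a list, and called the resulting quantum groups $\G_{N}(\CC)$ easy. Allowing the points to carry colours leads to the partition quantum groups of A.\,Freslon \cite{Fre}, whose representation theory can still be studied combinatorially.

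Wreath products enter this picture in two ways. For a finite group $G$, the intertwiners of $G\wr S_{N}$ were described by M.\,Bloss \cite{Blo} by colouring partitions with elements of $G$ and averaging over each block. For the free wreath products of J.\,Bichon \cite{Bic}, on the other hand, F.\,Lemeux \cite{Lem} and then F.\,Lemeux and P.\,Tarrago \cite{LT} used non-crossing partitions coloured with representations. A.\,Freslon and A.\,Skalski \cite{FS} applied the first procedure to an arbitrary category $\CC$, thereby defining the \emph{partition wreath product} $G\wr\G_{N}(\CC)$. Their main structure theorem \cite[Thm 4.11]{FS} reconciles the two descriptions when $G$ is abelian:
\begin{equation*}
G\wr\G_{N}(\CC)\simeq \G_{N}(\CC[\h{G}]),
\end{equation*}
where $\CC[\h{G}]$ consists of the partitions of $\CC$ coloured by characters in such a way that, in every block, the upper and lower colours have the same product.

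Our purpose is to prove this theorem in a simpler way, for every finite abelian $G$, every $\CC$ and every $N\geqslant 1$. The only earlier proof we know of is the original one. It computes the product of two averaged operators \cite[Lem 3.3]{FS}, averages these a second time against characters, finds when the new operators vanish and how they multiply \cite[Lem 4.5 and Prop 4.6]{FS}, shows that they span the intertwiner spaces \cite[Prop 4.9]{FS} and finally assembles them into a tensor functor. We will do none of this. The colourings of a partition $p$ by $G$ form a group, and those which are constant on blocks form a subgroup. The averaged operators attached to $p$ correspond to the point masses of the quotient, while the colourings of $p$ allowed in $\CC[\h{G}]$ correspond to its characters. The two families therefore have the same span, so that the two quantum groups have literally the same intertwiners. The whole argument consists of Lemma \ref{lem:span} and the proof of Theorem \ref{thm:main}. Apart from the two general theorems needed to define the quantum groups involved, it only uses the fact that the characters of a finite abelian group form an orthogonal basis of its functions.

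The use of characters as a basis is of course not new in this subject. For cyclic groups and non-crossing partitions, it underlies the sudoku presentation of quantum reflection groups by T.\,Banica and R.\,Vergnioux \cite{BV}, and the projections onto characters are the starting point of \cite[Sec 4]{FS}. The closest computation is that of D.\,Gromada \cite{Gro}, who finds the same product condition by taking the Fourier transform of the operator of a one-block partition, in order to study Cayley graphs. The idea of viewing averaged partitions as invariants goes back to \cite{Blo}. What we add is that, applied to one partition at a time and to the colours only, these ideas prove the theorem in full.

The paper is organised as follows. Section \ref{sec:preliminaries} contains the definitions and Section \ref{sec:abelian} the proof. In Section \ref{sec:generalisation}, which is not needed for the main theorem, we explain what the argument gives when $G$ is not abelian. No result of \cite{FS} is used in any proof.

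\section{Preliminaries}\label{sec:preliminaries}

We recall here the objects which appear in the statement. Tuples are written in bold, and scalar products are linear in the first variable.

\subsection{Partitions and colours}

We write $P(k, l)$ for the set of partitions of $k$ upper and $l$ lower points into blocks. There are four \emph{category operations}: horizontal concatenation $p\otimes q$, the reflection $p^{*}$ exchanging the rows, rotation of an extreme point from one row to the other, and composition. To compose $p\in P(l, m)$ with $q\in P(k, l)$, place $q$ above $p$, merge the blocks which share one of the $l$ middle points and erase these points. The result is $pq\in P(k, m)$, and $\rl(p, q)$ is the number of merged classes made of middle points only. A \emph{category of partitions} is a collection $\CC$ of sets $\CC(k, l)\subset P(k, l)$ which is closed under these operations and contains the one-block partition $\vert\in P(1, 1)$. It then contains its rotated version $\sqcap\in P(0, 2)$.

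Fix $N\geqslant 1$ and let $(e_{i})$ be the canonical basis of $\C^{N}$. For $p\in P(k, l)$, the operator $T_{p} : (\C^{N})^{\otimes k}\to (\C^{N})^{\otimes l}$ sends $e_{\bo{i}} = e_{i_{1}}\otimes\dots\otimes e_{i_{k}}$ to the sum of those $e_{\bo{j}}$ for which the labelling of the upper row by $\bo{i}$ and of the lower row by $\bo{j}$ is constant on each block.

If $\A$ is a set with an involution, $\bo{x}\in\A^{k}$ and $\bo{y}\in \A^{l}$, then $p(\bo{x}, \bo{y})$ denotes $p$ with its upper row coloured by $\bo{x}$ and its lower row by $\bo{y}$. Coloured partitions are composed only when their middle colours agree, and the involution is applied to the colour of a point when it is rotated. A \emph{category of $\A$-coloured partitions} is a collection closed under the four operations and containing $\vert(x, x)$ for all $x\in \A$.

\begin{de}
Let $\Gamma$ be an abelian group, with inversion as involution. A $\Gamma$-coloured partition is \emph{admissible} if in each block the product of the upper colours equals the product of the lower colours (an empty product being the neutral element). For a category of partitions $\CC$, we denote by $\CC[\Gamma]$ the collection of admissible colourings of the partitions in $\CC$.
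\end{de}

This is a category of coloured partitions. Indeed, $\vert(x, x)$ is admissible, and concatenation and reflection clearly preserve admissibility. A rotation moves one factor to the other side of an equality and inverts it. For a block of a composition $pq$, multiply the equalities of all the blocks of $p$ and $q$ which were merged to form it. Each middle colour involved occurs once on each side and cancels, which leaves the required equality.

\subsection{Compact quantum groups}

The C*-algebra $C(\G)$ of a compact quantum group is always taken in its universal form. A unitary representation is called \emph{generating} if its coefficients generate $C(\G)$ as a C*-algebra. The first result we need is the orthogonal case of Tannaka-Krein duality \cite{Wor} (see also \cite[Sec 3]{BS}).

\begin{thm}\label{thm:tannaka}
Let $V$ be a Hilbert space with a finite orthonormal basis $(v_{a})$. For $k, l\geqslant 0$, let $\mathfrak{C}(k, l)$ be a space of linear maps $V^{\otimes k}\to V^{\otimes l}$. Assume that this family is closed under compositions, tensor products and adjoints, and contains $\ii_{V}$ and the map $1\mapsto\sum_{a}v_{a}\otimes v_{a}$. Then there is a compact quantum group with a generating unitary representation $u$ on $V$ such that $\Mor(u^{\otimes k}, u^{\otimes l}) = \mathfrak{C}(k, l)$ for all $k, l$. Any two such pairs are related by an isomorphism carrying one representation to the other.
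\end{thm}

The second one is its consequence \cite[Thm 3.2.7]{Fre}, which defines partition quantum groups. With a single colour, it gives the easy quantum groups $\G_{N}(\CC)$.

\begin{thm}\label{thm:partition}
Let $\A$ be a finite set with an involution, let $\DD$ be a category of $\A$-coloured partitions and let $N\geqslant 1$. There is a unique compact quantum group $\G_{N}(\DD)$ with unitary representations $(u^{x})_{x\in \A}$ on $\C^{N}$ whose direct sum is generating and such that, writing $u^{\bo{x}} = u^{x_{1}}\otimes\dots\otimes u^{x_{k}}$,
\begin{equation*}
\Mor(u^{\bo{x}}, u^{\bo{y}}) = \Span\{T_{p} : p(\bo{x}, \bo{y})\in \DD\}
\end{equation*}
for all tuples $\bo{x}$ and $\bo{y}$.
\end{thm}

\subsection{Partition wreath products}\label{subsec:wreath}

Let $G$ be a finite group with neutral element $e$, let $H = \ell^{2}(G)$ with its basis $(\delta_{g})$ and let $V = \C^{N}\otimes H$ with the basis $(e_{i}\otimes\delta_{g})$. We identify $V^{\otimes k}$ with $(\C^{N})^{\otimes k}\otimes H^{\otimes k}$ by reordering the factors. A function $f$ on $G^{k}\times G^{l}$ is the kernel of an operator
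\begin{equation*}
K(f) : H^{\otimes k}\to H^{\otimes l}, \qquad K(f)\delta_{\bo{g}} = \sum_{\bo{h}\in G^{l}}f(\bo{g}, \bo{h})\delta_{\bo{h}},
\end{equation*}
and $K$ is a linear bijection from functions onto operators.

Let $p\in P(k, l)$. Its colourings by $G$ are the elements $c = (\bo{g}, \bo{h})$ of the group $G^{k}\times G^{l}$, and we denote by $G_{p}$ the subgroup of those which are constant on each block. The operator $T_{p(c)}$ acts as $T_{p}$ from the summand $(\C^{N})^{\otimes k}\otimes\delta_{\bo{g}}$ of $V^{\otimes k}$ to the summand $(\C^{N})^{\otimes l}\otimes\delta_{\bo{h}}$ of $V^{\otimes l}$ and vanishes on the other summands. In other words, $T_{p(c)} = T_{p}\otimes K(\bo{1}_{\{c\}})$. The \emph{averaged operator} of \cite[Def 3.2]{FS} is the sum over all ways of translating the colours on the left, independently in each block:
\begin{equation}\label{eq:averaged}
M_{p(c)} = \sum_{z\in G_{p}}T_{p(zc)} = T_{p}\otimes K(\bo{1}_{G_{p}c}).
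\end{equation}

\begin{de}[{\cite[Def 3.8]{FS}}]
Let $\CC$ be a category of partitions. The \emph{partition wreath product} $G\wr\G_{N}(\CC)$ and its fundamental representation $\V$ on $V$ are the pair associated by Theorem \ref{thm:tannaka} to the spaces
\begin{equation*}
\MM(k, l) = \Span\{M_{p(c)} : p\in \CC(k, l),\ c\in G^{k}\times G^{l}\}.
\end{equation*}
\end{de}

These spaces contain $M_{\vert(e, e)} = \ii_{V}$ and the map $1\mapsto \sum_{i, g}(e_{i}\otimes\delta_{g})^{\otimes 2}$, which is the averaged operator of $\sqcap$ coloured by $e$. We do not assume the remaining hypotheses of Theorem \ref{thm:tannaka}: for abelian $G$ they will come out of the proof of Theorem \ref{thm:main}.

\section{Abelian partition wreath products as partition quantum groups}\label{sec:abelian}

Throughout this section, $G$ is a finite abelian group and $\h{G}$ is its group of characters.

\subsection{Cosets and characters}

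The vectors $\xi_{\chi} = \vert G\vert^{-1/2}\sum_{g}\overline{\chi(g)}\delta_{g}$, for $\chi\in\h{G}$, form an orthonormal basis of $H$. For $\bo{\chi}\in \h{G}^{k}$ and $\bo{\rho}\in\h{G}^{l}$, set $\xi_{\bo{\chi}} = \xi_{\chi_{1}}\otimes\dots\otimes\xi_{\chi_{k}}$ and consider the matrix unit
\begin{equation*}
E_{\bo{\rho}, \bo{\chi}} = \langle\,\cdot\,, \xi_{\bo{\chi}}\rangle\,\xi_{\bo{\rho}} : H^{\otimes k}\to H^{\otimes l}.
\end{equation*}
Its kernel is $\vert G\vert^{-(k+l)/2}\varphi_{\bo{\chi}, \bo{\rho}}$, where
\begin{equation*}
\varphi_{\bo{\chi}, \bo{\rho}}(\bo{g}, \bo{h}) = \chi_{1}(g_{1})\cdots\chi_{k}(g_{k})\,\overline{\rho_{1}(h_{1})\cdots\rho_{l}(h_{l})}.
\end{equation*}
The functions $\varphi_{\bo{\chi}, \bo{\rho}}$ are exactly the characters of $G^{k}\times G^{l}$.

\begin{lem}\label{lem:span}
For any $p\in P(k, l)$,
\begin{equation*}
\Span\{M_{p(c)} : c\in G^{k}\times G^{l}\} = \Span\{T_{p}\otimes E_{\bo{\rho}, \bo{\chi}} : p(\bo{\chi}, \bo{\rho}) \text{ is admissible}\}.
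\end{equation*}
\end{lem}

\begin{proof}
The space of functions on the finite abelian group $(G^{k}\times G^{l})/G_{p}$ is spanned by its point masses, and also by its characters. Thus, the indicator functions $\bo{1}_{G_{p}c}$ have the same span as the characters $\varphi_{\bo{\chi}, \bo{\rho}}$ which are trivial on $G_{p}$. Now $G_{p}$ is the product of one copy of $G$ for each block $b$, and on that copy $\varphi_{\bo{\chi}, \bo{\rho}}$ is the product of the upper colours of $b$ divided by the product of its lower colours. Hence $\varphi_{\bo{\chi}, \bo{\rho}}$ is trivial on $G_{p}$ if and only if $p(\bo{\chi}, \bo{\rho})$ is admissible. It remains to apply the linear map $f\mapsto T_{p}\otimes K(f)$ and to use \eqref{eq:averaged}.
\end{proof}

\subsection{The isomorphism}

We can now prove the theorem of A.\,Freslon and A.\,Skalski.

\begin{thm}\label{thm:main}
For every finite abelian group $G$, every category of partitions $\CC$ and every $N\geqslant 1$, the compact quantum groups $G\wr\G_{N}(\CC)$ and $\G_{N}(\CC[\h{G}])$ are isomorphic. The isomorphism can be chosen to send $\V$ to $\sum_{\chi\in\h{G}}u^{\chi}\otimes E_{\chi, \chi}$.
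\end{thm}

\begin{proof}
The direct sum $u = \sum_{\chi}u^{\chi}\otimes E_{\chi, \chi}$ is a generating unitary representation of $\G_{N}(\CC[\h{G}])$ on $V$, and $u^{\otimes k} = \sum_{\bo{\chi}}u^{\bo{\chi}}\otimes E_{\bo{\chi}, \bo{\chi}}$. An operator $\sum_{\bo{\chi}, \bo{\rho}}X_{\bo{\rho}, \bo{\chi}}\otimes E_{\bo{\rho}, \bo{\chi}}$ therefore intertwines $u^{\otimes k}$ with $u^{\otimes l}$ if and only if each $X_{\bo{\rho}, \bo{\chi}}$ lies in $\Mor(u^{\bo{\chi}}, u^{\bo{\rho}})$. By Theorem \ref{thm:partition} and then Lemma \ref{lem:span},
\begin{equation*}
\Mor(u^{\otimes k}, u^{\otimes l}) = \Span\{T_{p}\otimes E_{\bo{\rho}, \bo{\chi}} : p\in \CC(k, l),\ p(\bo{\chi}, \bo{\rho}) \text{ is admissible}\} = \MM(k, l).
\end{equation*}
In particular, the spaces $\MM(k, l)$ are closed under compositions, tensor products and adjoints, so that $G\wr\G_{N}(\CC)$ is well defined. Moreover, the pair $(\G_{N}(\CC[\h{G}]), u)$ has its defining property, and the uniqueness in Theorem \ref{thm:tannaka} gives the isomorphism.
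\end{proof}

Note that linear relations between the operators $T_{p}$ play no role. This is why crossings and small values of $N$ require no separate treatment.

\begin{rem}
In the basis $(e_{i}\otimes\delta_{g})$, the isomorphism reads
\begin{equation*}
\V_{(i, g), (j, h)}\longmapsto \frac{1}{\vert G\vert}\sum_{\chi\in\h{G}}\chi(g^{-1}h)\,u^{\chi}_{ij}.
\end{equation*}
The right-hand side depends on $g$ and $h$ only through $g^{-1}h$, which is the sudoku pattern of \cite{BV} and \cite{FS}.
\end{rem}

\begin{rem}
Up to the labelling of their arguments, the operators $F_{p}$ on which the original proof rests are the sums $\sum_{c}\varphi_{\bo{\chi}, \bo{\rho}}(c)M_{p(c)}$. By \eqref{eq:averaged}, such a sum equals
\begin{equation*}
\vert G\vert^{(k+l)/2}\Big(\sum_{z\in G_{p}}\varphi_{\bo{\chi}, \bo{\rho}}(z)\Big)\,T_{p}\otimes E_{\bo{\rho}, \bo{\chi}}.
\end{equation*}
This explains why they vanish on non-admissible colourings and otherwise multiply, up to scalars, like coloured partitions.
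\end{rem}

\section{Generalisation to non-abelian groups}\label{sec:generalisation}

It is pointed out in \cite[Sec 4.2]{FS} that the composition formula for the operators $F_{p}$ has no evident analogue when $G$ is not abelian. Since we have not used that formula, we can go further. From now on, $G$ is any finite group and $\lambda$ is its left regular representation on $H$.

For a tuple $\bo{\pi} = (\pi_{1}, \dots, \pi_{k})$ of unitary representations of $G$ and $\bo{x}\in G^{k}$, let $\bo{\pi}(\bo{x})$ be the operator $\pi_{1}(x_{1})\otimes\dots\otimes\pi_{k}(x_{k})$ on $H_{\bo{\pi}} = H_{\pi_{1}}\otimes\dots\otimes H_{\pi_{k}}$. Given another tuple $\bo{\sigma}$ of length $l$ and $p\in P(k, l)$, set
\begin{equation*}
\Mor_{p}(\bo{\pi}, \bo{\sigma}) = \{A : H_{\bo{\pi}}\to H_{\bo{\sigma}} \mid \bo{\sigma}(\bo{y})A = A\bo{\pi}(\bo{x}) \text{ for all } (\bo{x}, \bo{y})\in G_{p}\}.
\end{equation*}
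Write $\lambda^{k}$ for the tuple $(\lambda, \dots, \lambda)$ of length $k$. The kernel of $\lambda^{l}(\bo{y})K(f)\lambda^{k}(\bo{x})^{-1}$ is $(\bo{g}, \bo{h})\mapsto f(\bo{x}^{-1}\bo{g}, \bo{y}^{-1}\bo{h})$. Hence $K(f)$ belongs to $\Mor_{p}(\lambda^{k}, \lambda^{l})$ if and only if $f$ is constant on the cosets $G_{p}c$, and \eqref{eq:averaged} gives
\begin{equation}\label{eq:general}
\MM(k, l) = \sum_{p\in\CC(k, l)}T_{p}\otimes\Mor_{p}(\lambda^{k}, \lambda^{l}).
\end{equation}
We first deduce a short proof of the existence of $G\wr\G_{N}(\CC)$, which is \cite[Prop 3.4]{FS}.

\begin{prop}
The spaces $\MM(k, l)$ satisfy the hypotheses of Theorem \ref{thm:tannaka}.
\end{prop}

\begin{proof}
We use \eqref{eq:general} and the rules $T_{p}\otimes T_{q} = T_{p\otimes q}$, $T_{p}^{*} = T_{p^{*}}$ and $T_{p}T_{q} = N^{\rl(p, q)}T_{pq}$ of \cite[Prop 1.9]{BS}. Tensor products and adjoints are immediate, because $G_{p\otimes q}$ is $G_{p}\times G_{q}$ and $G_{p^{*}}$ is $G_{p}$ with the rows exchanged. Let now $A\in \Mor_{p}(\lambda^{l}, \lambda^{m})$, $B\in \Mor_{q}(\lambda^{k}, \lambda^{l})$ and $(\bo{x}, \bo{z})\in G_{pq}$. Give each middle point the colour of the block of $pq$ to which it is connected, or $e$ if there is none. This defines $\bo{y}\in G^{l}$ with $(\bo{x}, \bo{y})\in G_{q}$ and $(\bo{y}, \bo{z})\in G_{p}$, so that
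\begin{equation*}
\lambda^{m}(\bo{z})AB = A\lambda^{l}(\bo{y})B = AB\lambda^{k}(\bo{x}).
\end{equation*}
Thus $AB\in\Mor_{pq}(\lambda^{k}, \lambda^{m})$. The other hypotheses were checked in Subsection \ref{subsec:wreath}.
\end{proof}

\begin{prop}\label{prop:nonabelian}
There are unitary representations $u^{\pi}$ of $G\wr\G_{N}(\CC)$ on $\C^{N}\otimes H_{\pi}$, indexed by the irreducible representations $\pi$ of $G$, such that $\V\simeq\bigoplus_{\pi}(u^{\pi})^{\oplus\dim\pi}$ and
\begin{equation*}
\Mor(u^{\pi_{1}}\otimes\dots\otimes u^{\pi_{k}}, u^{\sigma_{1}}\otimes\dots\otimes u^{\sigma_{l}}) = \sum_{p\in \CC(k, l)}T_{p}\otimes\Mor_{p}(\bo{\pi}, \bo{\sigma}).
\end{equation*}
\end{prop}

\begin{proof}
By \eqref{eq:general}, $\ii\otimes A\in \Mor(\V, \V)$ whenever $A$ commutes with $\lambda$. Choose a $G$-equivariant isometry $s_{\pi} : H_{\pi}\to H$. Taking $A = s_{\pi}s_{\pi}^{*}$ shows that $u^{\pi} = (\ii\otimes s_{\pi})^{*}\V(\ii\otimes s_{\pi})$ is a subrepresentation of $\V$. Taking $A = s'_{\pi}s_{\pi}^{*}$ shows that another choice $s'_{\pi}$ gives the same $u^{\pi}$. The decomposition of $\V$ thus follows from that of $\lambda$.

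With $s_{\bo{\pi}} = s_{\pi_{1}}\otimes\dots\otimes s_{\pi_{k}}$, the intertwiner space in the statement is $(\ii\otimes s_{\bo{\sigma}})^{*}\MM(k, l)(\ii\otimes s_{\bo{\pi}})$. By \eqref{eq:general}, it is enough to see that
\begin{equation*}
s_{\bo{\sigma}}^{*}\Mor_{p}(\lambda^{k}, \lambda^{l})s_{\bo{\pi}} = \Mor_{p}(\bo{\pi}, \bo{\sigma}).
\end{equation*}
The left-hand side is contained in the right-hand side by equivariance. Conversely, any $B\in\Mor_{p}(\bo{\pi}, \bo{\sigma})$ is the compression of $s_{\bo{\sigma}}Bs_{\bo{\pi}}^{*}\in\Mor_{p}(\lambda^{k}, \lambda^{l})$.
\end{proof}

After reordering the factors, $\Mor_{p}(\bo{\pi}, \bo{\sigma})$ is the tensor product, over the blocks of $p$, of the spaces of $G$-intertwiners from the tensor product of the upper colours to that of the lower colours. Proposition \ref{prop:nonabelian} therefore describes $G\wr\G_{N}(\CC)$ by partitions whose blocks are decorated with morphisms of $G$. This is the form of description obtained in \cite{LT} for free wreath products by $S_{N}^{+}$, here for an arbitrary category $\CC$ and a finite group. When $G$ is abelian, $\Mor_{p}(\bo{\pi}, \bo{\sigma})$ is one-dimensional or zero according to whether $p(\bo{\pi}, \bo{\sigma})$ is admissible or not, and we are back to Theorem \ref{thm:main}.

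\end{document}
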